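\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lpf}{lpf}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title[Polynomial recurrence over rings of integers]{Polynomial recurrence over rings of integers of global fields: a short proof and a counterexample}
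\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Our purpose is to give a short, self-contained proof of the theorem of Ackelsberg and Bergelson describing the polynomials that satisfy the Furstenberg--S\'ark\"ozy theorem over the ring of integers of a global field.

One of the six conditions in that theorem has to be amended. We show that over every global function field there is a polynomial that has a root modulo every nonzero ideal and yet fails the Furstenberg--S\'ark\"ozy theorem. With ideals replaced by additive subgroups of finite index, which changes nothing for number fields, we prove all of the equivalences for all global fields at once. The equidistribution theory used previously is replaced by one short van der Corput induction.

We also give a short proof of the same authors' main estimate for polynomial averages over finite quotient rings, and extend it to all finite commutative rings.
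\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the arithmetic of a polynomial and its recurrence properties. Furstenberg \cite{f} and S\'ark\"ozy \cite{s} showed that a set of integers of positive density has two elements differing by a nonzero square. Kamae and Mend\`es France \cite{km} found that $x^2$ can be replaced by exactly those nonzero polynomials that have a root modulo every positive integer. There are versions for rings of integers of number fields \cite{br} and for polynomial rings over finite fields \cite{bl,llw}. The first main theorem of Ackelsberg and Bergelson \cite[Theorem 4.13]{ab} brings these together. For a polynomial $P$ over the ring of integers of any global field, it asserts that five dynamical and combinatorial properties are equivalent to one another and to the existence of a root of $P$ modulo every nonzero ideal.

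\emph{That theorem cannot be proved exactly as printed, because it is false in positive characteristic.} Over $\F_3[t]$, the polynomial
\begin{equation}\label{eq:example}
P=F^3-(1+t)F,\qquad\text{where}\quad F(x)=(x^2+1)(x^2-t)(x^2+t),
\end{equation}
has a root modulo every nonzero ideal, but its values avoid an additive subgroup of index $27$. This is checked by hand in Example \ref{eg:F3}. Our results are as follows.

First, we prove the theorem with ``nonzero ideal'' replaced by ``additive subgroup of finite index'' (Theorem \ref{thm:main}). The other five conditions are unchanged, and there is no restriction on the field or on the degree. The argument in \cite{ab} quotes the number field case from \cite{ab-roi}. For function fields, it passes to coordinates and applies the multivariable equidistribution theorem of \cite{bl}, which rests on a structure theory for additive polynomial sequences. Our proof needs none of this. Its only analytic tools are van der Corput's inequality, Bochner's theorem and the correspondence principle.

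Second, we determine the fields for which the printed statement holds. For nonzero polynomials it is true over every number field and false over every function field (Theorem \ref{thm:counter}). Over function fields we recover it for a large class of polynomials, including all those whose degree is prime to the characteristic (Proposition \ref{prop:ideals}).

Finally, we give a short proof of the estimate \cite[Theorem 5.3]{ab} that underlies the finite ring part of that paper (Theorem \ref{thm:finite}). This statement needs no amendment.

Section \ref{sec:setting} fixes notation, and Section \ref{sec:results} states the results and relates them to earlier work. The whole proof of Theorem \ref{thm:main} is in Sections \ref{sec:weyl} and \ref{sec:proof}. Ideals and subgroups are compared in Section \ref{sec:ideals}. Section \ref{sec:finite}, which is independent of the other proofs, treats finite rings, and Section \ref{sec:open} contains two questions.

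\section{Rings of integers of global fields and their characters}\label{sec:setting}

Throughout, $K$ is a finite extension of $\Q$ or of $\F(t)$, where $\F$ is a finite field of characteristic $p$, and $\mO$ is the integral closure of $\Z$ or $\F[t]$ in $K$. Thus $\mO$ is a countable Dedekind domain with infinitely many primes, and its nonzero ideals have finite index. A function on $\mO$ is \emph{periodic} if it is constant on the cosets of some nonzero ideal.

We write characters additively. Let $\hO$ be the compact group of homomorphisms $\alpha:\mO\to\R/\Z$, and put $e(x)=e^{2\pi ix}$. The rule $(a\alpha)(n)=\alpha(an)$ makes $\hO$ an $\mO$-module. A character $\alpha$ is \emph{rational} if $m\alpha=0$ for some nonzero $m\in\mO$, and \emph{irrational} otherwise.

\begin{lemma}\label{lem:roots}
Let $\beta_0,\dots,\beta_D\in\hO$ with $\beta_D$ irrational. Then $\sum_j w^j\beta_j$ is rational for at most $D$ elements $w\in\mO$.
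\end{lemma}

\begin{proof}
The rational characters form the kernel of the map from $\hO$ to the $K$-vector space $\hO\otimes_{\mO}K$. Hence there is an $\mO$-linear map $L:\hO\to K$ with $L(\beta_D)\ne0$. It kills all rational characters, and the polynomial $\sum_jL(\beta_j)w^j$ has at most $D$ roots.
\end{proof}

Put $\mQ=\{1,p,p^2,\dots\}$ if $K$ is a function field and $\mQ=\{1\}$ if $K$ is a number field. The map $x\mapsto x^q$ is additive for $q\in\mQ$. Call a positive integer $r$ \emph{separable} if $r\neq0$ in $K$. Every positive integer is uniquely a product $rq$ with $r$ separable and $q\in\mQ$. So for any characters $\beta_1,\dots,\beta_d$ we may regroup
\begin{equation}\label{eq:regroup}
\sum_{j=1}^d\beta_j(n^j)=\sum_{\substack{r\le d\\ r\text{ separable}}}\alpha_r(n^r),\qquad\text{where}\quad \alpha_r(x)=\sum_{\substack{q\in\mQ\\ rq\le d}}\beta_{rq}(x^q),
\end{equation}
and each $\alpha_r$ is again a character. This regrouping is used in \cite{bl}, \cite[Section 9]{ab} and \cite[Lemma 3.2]{cgllw}.

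The symbol $\E$ denotes the average over a finite set. A sequence $(\Phi_N)$ of nonempty finite subsets of $\mO$ is a \emph{F{\o}lner sequence} if $|\Phi_N\triangle(\Phi_N+h)|=o(|\Phi_N|)$ for each $h\in\mO$. A function $f$ \emph{has mean $c$} if $\E_{n\in\Phi_N}f(n)\to c$ along every F{\o}lner sequence. For instance, the indicator of a coset of a nonzero ideal $I$ has mean $1/[\mO:I]$, since the cosets are translates of one another. The \emph{upper Banach density} $d^*(E)$ is the supremum of $\limsup_N|E\cap\Phi_N|/|\Phi_N|$ over all F{\o}lner sequences. It is subadditive, translation invariant and zero on finite sets. A set is \emph{syndetic} if finitely many of its translates cover $\mO$; such a set has $d^*>0$. A \emph{system} $(X,\mu,T)$ is a measure-preserving action $(T_n)_{n\in\mO}$ of $(\mO,+)$ on a standard probability space.

\section{Intersective polynomials and polynomial averages}\label{sec:results}

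Consider the following two conditions on $P\in\mO[x]$:
\begin{itemize}
\item[(i)] $P(\mO)$ meets every nonzero ideal of $\mO$;
\item[(i$'$)] $P(\mO)$ meets every subgroup of finite index in $(\mO,+)$.
\end{itemize}
Clearly (i$'$) implies (i). In \cite[Theorem 4.13]{ab}, the next theorem is stated with (i) in place of (i$'$). The zero polynomial must be excluded from either version, because (iv)--(vi) ask for distinct elements.

\begin{theorem}\label{thm:main}
Let $K$ be a global field. For a nonzero polynomial $P\in\mO[x]$, condition \textup{(i$'$)} is equivalent to each of the following.
\begin{itemize}
\item[(ii)] Whenever $(X,\mu,T)$ is a system and $\mu(A)>0$, some $n\ne0$ satisfies $\mu(A\cap T_{P(n)}^{-1}A)>0$.
\item[(iii)] Whenever $(X,\mu,T)$ is a system, $\mu(A)>0$ and $\eps>0$, the elements $n\in\mO$ with
\[
\mu(A\cap T_{P(n)}^{-1}A)>\mu(A)^2-\eps
\]
form a syndetic set.
\item[(iv)] Every $E\subseteq\mO$ with $d^*(E)>0$ contains distinct $x,y$ with $x-y\in P(\mO)$.
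\item[(v)] In every finite coloring of $\mO$, some color class contains distinct $x,y$ with $x-y\in P(\mO)$.
\item[(vi)] In every finite coloring of $\mO$, some color class contains distinct $x,y,z$ with $x-y=P(z)$.
\end{itemize}
\end{theorem}

Condition (i$'$) is not new. Over $\F[t]$, its sufficiency for the Furstenberg--S\'ark\"ozy theorem goes back to Bergelson and Leibman \cite[Section 9]{bl}, as interpreted in \cite[Section 6.2]{llw}; the history is told in \cite[Section 4]{ab-note}. L\^e, Liu and Wooley \cite[Question 1]{llw} asked whether (i) and (i$'$) are equivalent over $\F[t]$.

The two conditions often agree. Following \cite{ab}, say that $P$ is \emph{good for irrational equidistribution} if $e(\alpha(P(n)))$ has mean zero for every irrational $\alpha$.

\begin{proposition}\label{prop:ideals}
Conditions \textup{(i)} and \textup{(i$'$)} are equivalent in each of the following cases:
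\begin{itemize}
\item[(a)] $K$ is a number field;
\item[(b)] $P$ is good for irrational equidistribution;
\item[(c)] $K$ has characteristic $p$ and, for some $r$ prime to $p$, the monomial $x^r$ occurs in $P$ while none of $x^{rp},x^{rp^2},\dots$ does.
\end{itemize}
\end{proposition}

In these cases Theorem \ref{thm:main} gives \cite[Theorem 4.13]{ab} as printed. The hypothesis in (c) comes from \cite{llw}, and it holds whenever $p\nmid\deg P$. In general, however, the answer to the question of L\^e, Liu and Wooley is negative, contrary to what is stated in \cite[Remark 4.15]{ab} and \cite[Section 4]{ab-note}.

\begin{example}\label{eg:F3}
Let $\mO=\F_3[t]$, and let $F$ and $P$ be as in \eqref{eq:example}. Thus $P=\eta\circ F$ with $\eta(y)=y^3-(1+t)y$.

\emph{Condition \textup{(i)} holds.} By the Chinese remainder theorem, it is enough to find roots modulo the powers of each monic irreducible $\pi$. If $\pi\neq t$, then $-1$, $t$ and $-t$ are units modulo $\pi$ whose product is a square, so one of them is a square. By Hensel's lemma, $F$ has a root modulo every power of $\pi$, and hence so does $P$. Modulo $t$ we have $F\equiv x^6+x^4$, so $F(1)\equiv-1$ and $F'(1)\equiv1$. Therefore $P(1)\equiv0$ and $P'(1)\equiv-1$, and Hensel's lemma gives a root of $P$ modulo every power of $t$.

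\emph{Condition \textup{(i$'$)} fails.} No value $F(n)$ is divisible by $t^3$, because $t\nmid n^2+1$ and $t^2\nmid n^2\pm t$. The map $\eta:\mO\to\mO$ is $\F_3$-linear, and it is injective because $1+t$ is not a square in $\mO$. So it has an $\F_3$-linear left inverse $\lambda:\mO\to\mO$. The subgroup $H=\lambda^{-1}(t^3\mO)$ has index $27$. It contains no value of $P$, since $\lambda(P(n))=F(n)$.

In particular, $E=H$ has density $1/27$ and violates (iv).
\end{example}

The construction adapts to any function field.

\begin{theorem}\label{thm:counter}
For every global function field $K$, there is a monic $P\in\mO[x]$ that satisfies \textup{(i)} but not \textup{(i$'$)}.
\end{theorem}

\begin{remark}
The example locates the gap in the proof of (i)$\implies$(iii) in \cite[Section 8]{ab}. There one averages over a class $r+m\mO$ with $m\mid P(r)$. When $e(\alpha(P(n)))$ is constant on this class, the constant is taken to be $1$. This is justified if $m\alpha=0$, but $\alpha\circ P$ can be periodic without $\alpha$ being rational. In Example \ref{eg:F3}, take $\alpha=\beta\circ\lambda$ with $t^3\beta=0$. Then $\alpha\circ P=\beta\circ F$ is periodic, and for every $r$ one of these $27$ characters has $\alpha(P(r))\ne0$.
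\end{remark}

We turn to finite rings. For a nonzero finite commutative ring $R$, let $\lpf(R)$ be the least size of a residue field of $R$. Write $\partial_hP(x)=P(x+h)-P(x)$. The \emph{derivational degree} of $P$ is at most $k$ if all $(k+1)$-fold differences of $P$ vanish identically.

\begin{theorem}\label{thm:finite}
Let $R$ be a nonzero finite commutative ring and let $d,k\ge1$. Suppose that $P\in R[x]$ has degree at most $d$, derivational degree at most $k$, and $P(0)=0$. Let $H$ be the additive group generated by $P(R)$. Then every $f:R\to\C$ satisfies
\[
\Big\|\E_{n\in R}f(\cdot+P(n))-\E_{z\in H}f(\cdot+z)\Big\|_{L^2(R)}\le\left(\frac{(k-1)d^2}{\lpf(R)}\right)^{1/2^{k-1}}\|f\|_{L^2(R)}.
\]
\end{theorem}

The case $R=\mO/I$ gives \cite[Theorem 5.3]{ab}, which asserts this bound with an implied constant depending on $d$, $k$ and the characteristic of $K$.\footnote{An explicit value is also recorded in \cite{ab}, with a factor $B(d,c)\le d^2$ in place of $d^2$. Our proof gives that value for function fields. For number fields we claim only $d^2$.} Rings whose characteristic has no small prime factor were treated earlier by Bergelson and Best \cite{bb}.

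\section{Equidistribution of polynomial sequences}\label{sec:weyl}

In this section we prove the one equidistribution statement that we need.

\begin{theorem}\label{thm:weyl}
Let $\varphi(n)=\sum_r\alpha_r(n^r)$, where $r$ runs over the separable integers up to $d$ and at least one of the characters $\alpha_r$ is irrational. Then $g(n)e(\varphi(n))$ has mean zero for every periodic $g:\mO\to\C$.
\end{theorem}

For number fields this is a form of Weyl's theorem. For $\F[t]$, results of this kind are obtained in \cite{bl,a} from van der Corput differencing and the structure theory of additive sequences, and in \cite{llw,cgllw} from the large sieve and Vinogradov's mean value theorem. We difference only along Frobenius powers, a device borrowed from the treatment of finite rings in \cite[Section 9]{ab}. Our observation is that, modulo rational characters, it then suffices to follow one coefficient of the linear term. We start with the usual van der Corput lemma.

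\begin{lemma}\label{lem:vdc}
Let $f:\mO\to\C$ be bounded and let $G$ be an infinite subgroup of $\mO$. If $f(n+h)\overline{f(n)}$ has mean zero for all but finitely many $h\in G$, then $f$ has mean zero.
\end{lemma}

\begin{proof}
Let $c$ be the number of exceptional $h$. For a F{\o}lner sequence $(\Phi_N)$ and a nonempty finite set $W\subseteq G$, asymptotic invariance and Cauchy--Schwarz give
\[
\limsup_N\Big|\E_{n\in\Phi_N}f(n)\Big|^2\le\limsup_N\E_{n\in\Phi_N}\Big|\E_{h\in W}f(n+h)\Big|^2\le\frac{c\|f\|_\infty^2}{|W|},
\]
where the last step comes from expanding the square. Let $|W|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
We use induction on $d$. A term with $\alpha_r$ rational is periodic and can be absorbed into $g$. So we may assume that $d$ is separable and $\alpha_d$ is irrational. Put $f=g\cdot e(\varphi)$.

If $d=1$, there is a period $h$ of $g$ with $\alpha_1(h)\ne0$, since $\alpha_1$ vanishes on no nonzero ideal. Then $f(n+h)=e(\alpha_1(h))f(n)$, so $f$ has mean zero.

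Let $d\ge2$. By the binomial theorem,
\[
\varphi(n+h)-\varphi(n)=\varphi(h)+\sum_{j=1}^{d-1}\ \sum_{r>j}\alpha_r\left(\binom rj h^{r-j}n^j\right).
\]
Regroup the double sum as in \eqref{eq:regroup}. The character attached to the exponent $1$ is
\[
\gamma_h(x)=\sum_{q\in\mQ}\ \sum_{r>q}\alpha_r\left(\binom rq h^{r-q}x^q\right).
\]
Let $Q$ be the largest element of $\mQ$ not exceeding $d$, and take $h=w^Q$. Every $q$ that occurs divides $Q$, so $h^{r-q}x^q=(w^{Q(r/q-1)}x)^q$. Hence, in the module $\hO$,
\[
\gamma_{w^Q}=\sum_{q\in\mQ}\ \sum_{r>q}w^{Q(r/q-1)}\alpha_{r,q},\qquad\text{where}\quad\alpha_{r,q}(x)=\alpha_r\left(\binom rq x^q\right).
\]
This is a polynomial in $w$. The ratio $r/q$ attains its maximum only at $(r,q)=(d,1)$, so the leading coefficient is $d\alpha_d$. It is irrational because $d\ne0$ in $K$. By Lemma \ref{lem:roots}, $\gamma_{w^Q}$ is irrational for all but finitely many $w$.

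For these $h=w^Q$, apply the induction hypothesis with the periodic function $g(n+h)\overline{g(n)}e(\varphi(h))$. It shows that $f(n+h)\overline{f(n)}$ has mean zero. Lemma \ref{lem:vdc} with $G=\{w^Q:w\in\mO\}$ finishes the proof.
\end{proof}

\section{Necessary and sufficient conditions for polynomial recurrence}\label{sec:proof}

We now prove Theorem \ref{thm:main}. The spectral approach is that of Furstenberg and of Kamae and Mend\`es France. As in \cite{ab}, the passage to (vi) uses the product argument of Bergelson \cite{b}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We establish the implications
\[
\text{(i$'$)}\implies\text{(iii)}\implies\text{(ii)}\implies\text{(i$'$)},\qquad
\text{(iii)}\implies\text{(iv)}\implies\text{(v)}\implies\text{(i$'$)},\qquad
\text{(iii)}\implies\text{(vi)}\implies\text{(v)}.
\]

(i$'$)$\implies$(iii).
A nonzero constant lies outside some nonzero ideal, so $P$ is nonconstant. Write $P(x)=P(0)+\sum_r\eta_r(x^r)$, where $r$ runs over the separable integers up to $\deg P$ and each $\eta_r$ is an additive polynomial. For nonzero $m\in\mO$, put
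\[
\Gamma_m=\{\alpha\in\hO:\alpha\circ\eta_r\text{ vanishes on }m\mO\text{ for every }r\},\qquad\Gamma=\bigcup_{m\ne0}\Gamma_m.
\]
The sets $\Gamma_m$ are closed, and $\Gamma_m\subseteq\Gamma_{mm'}$. We use three facts.
\begin{enumerate}
\item If $\alpha\in\Gamma_m$, then $\alpha\circ P$ is constant on each residue class modulo $m$.
\item If $\alpha\in\Gamma_m$, then $\ker\alpha$ has finite index. In characteristic $p$ this holds for every character. In a number field, $\alpha$ vanishes on $am\mO$, where $a$ is the leading coefficient of $P$.
\item If $\alpha\notin\Gamma$, then some $\alpha\circ\eta_r$ is irrational. By Theorem \ref{thm:weyl}, $g(n)e(\alpha(P(n)))$ then has mean zero for every periodic $g$.
\end{enumerate}

Fix a system, a set $A$ and $\eps>0$. Bochner's theorem, applied to the correlations of $1_A-\mu(A)$, gives a finite positive measure $\sigma$ on $\hO$ with
\[
\mu(A\cap T_n^{-1}A)=\mu(A)^2+\int e(\alpha(n))\,d\sigma(\alpha)\qquad(n\in\mO).
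\]
Since $\Gamma$ is a countable directed union, we can choose $m$ with $\sigma(\Gamma\setminus\Gamma_m)<\eps$.

Call a residue class $C$ modulo $m$ \emph{bad} if $\alpha_C\circ P$ is nonzero on $C$ for some $\alpha_C\in\Gamma_m$, and fix one such $\alpha_C$ for each bad class. There are finitely many classes, so by (2) the intersection of the groups $\ker\alpha_C$ has finite index. By (i$'$), it contains a value $P(n_0)$. By (1), the class $C_0$ of $n_0$ is not bad. Thus $\alpha(P(n))=0$ for all $\alpha\in\Gamma_m$ and $n\in C_0$.

Let $(\Phi_N)$ be any F{\o}lner sequence. The average of $e(\alpha(P(n)))$ over $\Phi_N\cap C_0$ equals $1$ for $\alpha\in\Gamma_m$. It tends to $0$ for $\alpha\notin\Gamma$, by (3) with $g=1_{C_0}$, a function of positive mean. Dominated convergence gives
\[
\liminf_N\E_{n\in\Phi_N\cap C_0}\mu(A\cap T_{P(n)}^{-1}A)\ge\mu(A)^2+\sigma(\Gamma_m)-\sigma(\Gamma\setminus\Gamma_m)>\mu(A)^2-\eps.
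\]
So the set in (iii) meets $\Phi_N$ for all large $N$. If it were not syndetic, its complement would contain a translate of every finite set, and hence a whole F{\o}lner sequence. This proves (iii).

\medskip
(iii)$\implies$(ii). Take $\eps=\mu(A)^2$ and note that syndetic sets are infinite.

\medskip
(iii)$\implies$(iv) and (vi).
If $d^*(E)>0$, Furstenberg's correspondence principle provides a system and a set $A$ of positive measure with $d^*(E\cap(E-n))\ge\mu(A\cap T_n^{-1}A)$ for all $n$.\footnote{Take the shift on $\{0,1\}^{\mO}$, the set $A=\{\omega:\omega(0)=1\}$, and a weak* limit point of $\E_{n\in\Phi_N}\delta_{T_n1_E}$, where $|E\cap\Phi_N|/|\Phi_N|$ has a positive limit.} Given sets $E_1,\dots,E_s$ with $d^*(E_i)>0$, apply (iii) to the product of their systems, with $A=A_1\times\dots\times A_s$ and $\eps=\mu(A)^2$. After discarding the finitely many roots of $P$, we get a set $S$ with $d^*(S)>0$ such that
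\[
P(z)\ne0\quad\text{and}\quad E_i\cap(E_i-P(z))\text{ is infinite}\qquad(z\in S,\ 1\le i\le s).
\]
The case $s=1$ gives (iv). For (vi), let $E_1,\dots,E_s$ be the color classes with $d^*>0$. The other classes cannot cover $S$, so some $z\in S$ lies in some $E_i$. Choose $y\in E_i\cap(E_i-P(z))$ different from $z$ and $z-P(z)$, and put $x=y+P(z)$.

\medskip
Each of (iv) and (vi) implies (v); for (iv), use a color class with $d^*>0$.

\medskip
(ii)$\implies$(i$'$) and (v)$\implies$(i$'$).
Let $H$ be a subgroup of finite index. Apply (ii) to the translation action on $\mO/H$ with $A=\{0\}$, or apply (v) to the coloring by cosets of $H$.
\end{proof}

\section{Ideals and subgroups of finite index}\label{sec:ideals}

This section compares conditions (i) and (i$'$), beginning with the cases in which they agree.

\begin{proof}[Proof of Proposition \ref{prop:ideals}]
Assume (i), and let $H$ be a subgroup of finite index $N$.

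(a) The subgroup $H$ contains the nonzero ideal $N\mO$.

(b) Let $H^\perp$ be the finite group of characters vanishing on $H$, and let $\Lambda$ be its subgroup of rational characters. Then
\[
N\cdot1_H(P(n))=\sum_{\alpha\in\Lambda}e(\alpha(P(n)))+\sum_{\alpha\in H^\perp\setminus\Lambda}e(\alpha(P(n))).
\]
The second sum has mean zero. The first is periodic and takes only the values $0$ and $|\Lambda|$. By (i) it takes the value $|\Lambda|$ somewhere, because the members of $\Lambda$ vanish on a common nonzero ideal. So $1_H\circ P$ has positive mean.

(c) Let $a\ne0$ be the coefficient of $x^r$. When $\alpha\circ P$ is regrouped as in \eqref{eq:regroup}, the character attached to $r$ is $a\alpha$, which is irrational whenever $\alpha$ is. By Theorem \ref{thm:weyl}, case (b) applies.
\end{proof}

For the counterexamples, let $v_\q$ denote the valuation at a nonzero prime $\q$. We use Hensel's lemma in the following form: if $f\in\mO[x]$ and $v_\q(f(n))>2v_\q(f'(n))$ for some $n\in\mO$, then $f$ has a root modulo every power of $\q$. The polynomial $F$ below is modeled on classical examples such as $(x^2-13)(x^2-17)(x^2-221)$.

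\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose a nonzero prime $\p$ with $q=|\mO/\p|>2$ and a prime number $\ell$ dividing $q-1$. Then $\ell\ne p$. Choose $a\in\mO$ that is not an $\ell$th power modulo $\p$, and $b\in\mO$ with $v_\p(b)=1$. Put
\[
F(x)=(x^\ell-a)\prod_{j=0}^{\ell-1}(x^\ell-a^jb).
\]
At any $n\in\mO$, the first factor has $v_\p=0$ and each of the others has $v_\p\le1$. Hence $F$ takes no value in $\p^{\ell+1}$.

Let $\q$ be a prime not dividing $ab$. The $\ell$th powers have index $1$ or $\ell$ in $(\mO/\q)^\times$, so either $a$ or some $a^jb$ is an $\ell$th power modulo $\q$. By Hensel's lemma applied to that factor, $F$ has a root modulo every power of $\q$.

The roots of $x^\ell-a$ are simple roots of $F$, so $F'\ne0$. Fix $n_0\in\mO$ with $u=F(n_0)\ne0$ and $F'(n_0)\ne0$. Let $M$ be a large integer. By the Chinese remainder theorem, choose $c\equiv u^{q-1}\pmod{(ab)^M}$ having valuation $1$ at some prime not dividing $ab$. Set
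\[
\eta(y)=y^q-cy,\qquad P=\eta\circ F.
\]
Then $P(n_0)=u(u^{q-1}-c)$ and $P'(n_0)=-cF'(n_0)$. At a prime $\q$ dividing $ab$, the first has valuation at least $M$. The second has valuation $v_\q(u^{q-1}F'(n_0))$ once $M$ is large. So, for large $M$, Hensel's lemma gives roots of $P$ modulo all powers of these primes. At the other primes, roots of $F$ are roots of $P$. Thus $P$ satisfies (i).

The map $\eta:\mO\to\mO$ is $\F_p$-linear. It is injective because $c$ is not a $(q-1)$th power in $K$. Let $\lambda$ be an $\F_p$-linear left inverse. Then $\lambda^{-1}(\p^{\ell+1})$ has finite index, and it contains no value of $P$ because $\lambda\circ P=F$.
\end{proof}

\section{Asymptotic total ergodicity}\label{sec:finite}

In this section we prove Theorem \ref{thm:finite}. As in \cite{ab}, we use Weyl differencing, but we never expand the iterated differences. The following bilinear lemma takes the place of that computation. Its proof uses expansions on Teichm\"uller representatives, a standard tool for exponential sums over Galois rings (see \cite{khc}).

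\begin{lemma}\label{lem:bilinear}
Let $R$ be a finite local commutative ring with residue field of size $q=p^s$, and let $\alpha:R\to\R/\Z$ be a character. Let $b\in R[x,y]$ involve only monomials $x^uy^v$ with $1\le u,v\le d$. If $B=\alpha\circ b$ is nonzero and additive in each variable, then the subgroup $\{y:B(\cdot,y)=0\}$ has index at least $q/d^2$.
\end{lemma}

\begin{proof}
Let $N$ be the characteristic of $R$. Identifying $\frac1N\Z/\Z$ with $\Z/N\Z\subseteq R$, we regard $\alpha$ as an additive map $R\to R$. By Hensel's lemma, $U=\{\tau\in R:\tau^{q-1}=1\}$ reduces isomorphically onto $\F_q^\times$. Distinct elements of $U\cup\{0\}$ differ by units, so Vandermonde matrices formed from them are invertible. In particular, every $R$-valued function on $U$ or $U^2$ has a unique expansion in monomials, with exponents taken modulo $q-1$.

We claim that \emph{the expansion on $U$ of an additive map $\lambda:R\to R$ involves only the exponents $1,p,\dots,p^{s-1}$.} Let $\zeta$ generate $U$. By Hensel's lemma for factorizations, the minimal polynomial over $\F_p$ of the residue of $\zeta$ lifts to a monic factor $g$ of $X^{q-1}-1$ over $\Z/N\Z$, of degree $s$. The cofactor takes a unit value at each $\zeta^{p^i}$, so $g(\zeta^{p^i})=0$. Hence the sequences $j\mapsto\lambda(\zeta^j)$ and $j\mapsto\zeta^{jp^i}$, for $0\le i<s$, all satisfy the linear recurrence with characteristic polynomial $g$. By Vandermonde, some $R$-linear combination of the latter agrees with the former for $0\le j<s$, and therefore for all $j$. This proves the claim.

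Fix $x_0,y_0$ with $B(x_0,y_0)\ne0$, and expand $(\rho,\tau)\mapsto B(\rho x_0,\tau y_0)$ on $U^2$. By the claim applied in each variable, both exponents of any monomial that occurs are congruent to powers of $p$. On the other hand, each monomial of $b$ contributes a term $\lambda(\rho^u\tau^v)$ with $\lambda$ additive. By the claim again, each pair of exponents that occurs has the form $(up^l,vp^l)$ with $1\le u,v\le d$.

For such a pair, $u\equiv p^i$ and $v\equiv p^j$ modulo $q-1$ for some $0\le i,j<s$. Since $p^i$ and $p^j$ are least positive residues, $i$ and $j$ are at most $m=\lfloor\log_pd\rfloor$. So if $\rho^{p^a}$ occurs, it occurs only together with powers $\tau^{p^{a+c}}$ with $|c|\le m$. Here $a$ matters only modulo $s$, and we take $a\ge m$.

The coefficient of such a $\rho^{p^a}$ is therefore $G(\tau^{p^{a-m}})$, where $G\in R[X]$ is nonzero, $G(0)=0$, and $\deg G\le p^{2m}\le d^2$. The map $\tau\mapsto\tau^{p^{a-m}}$ permutes $U\cup\{0\}$, and by Vandermonde $G$ takes each value at most $d^2$ times on this set. Hence there are at least $q/d^2$ distinct functions $B(\cdot,\tau y_0)$ with $\tau\in U\cup\{0\}$. The homomorphism $y\mapsto B(\cdot,y)$ thus has an image of at least that size.
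\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Both averaging operators are diagonal in the basis of characters, and they agree on characters that vanish on $H$. For any other character $\alpha$, the average of $e(\alpha(\cdot))$ over $H$ is zero and $\alpha\circ P$ is nonconstant. By Parseval's identity, it suffices to show that
\begin{equation}\label{eq:sum}
\Big|\E_{x\in R}e(\alpha(P(x)))\Big|^{2^{k-1}}\le\frac{(k-1)d^2}{\lpf(R)}
\end{equation}
whenever $\alpha\circ P$ is nonconstant. The ring $R$ is a product of local rings, the average factors accordingly, and the phase is nonconstant on at least one factor. So we may assume that $R$ is local, with residue field of size $q$.

Let $j\le k$ be maximal such that
\[
B(h_1,\dots,h_j)=\alpha(\partial_{h_1}\cdots\partial_{h_j}P(x))
\]
does not vanish identically. By maximality, $B$ is independent of $x$ and additive in each $h_i$. If $j=1$, then $\alpha\circ P$ is a nonzero character and the average vanishes. Otherwise, $j-1$ applications of Cauchy--Schwarz and the orthogonality of characters give
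\[
\Big|\E_{x}e(\alpha(P(x)))\Big|^{2^{j-1}}\le\E_{h_1,\dots,h_{j-1}}\Big|\E_xe(B(h_1,\dots,h_{j-1},x))\Big|=\Pr\big[B(h_1,\dots,h_{j-1},\cdot)=0\big].
\]

Choose $h_1,\dots,h_{j-1}$ uniformly at random, one at a time. Suppose the form is still nonzero after $h_1,\dots,h_{i-1}$ have been inserted. Fix values in the slots beyond $i+1$ so that it remains nonzero as a function of slots $i$ and $i+1$. This function is $\alpha(\partial_x\partial_yP_1(0))$ for a polynomial $P_1$ of degree at most $d$, so Lemma \ref{lem:bilinear} applies. Hence inserting $h_i$ makes the form vanish with probability at most $d^2/q$. The probability above is therefore at most $(j-1)d^2/q$. Since $j\le k$ and the average has modulus at most $1$, \eqref{eq:sum} follows.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Several polynomials}
Example \ref{eg:F3} also refutes \cite[Conjecture 12.1]{ab}, already for a single polynomial. Theorem \ref{thm:main} suggests the following replacement.

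\begin{question}
Let $K$ be a global function field and let $P_1,\dots,P_k\in\mO[x]$ be nonconstant. Suppose that every subgroup of finite index contains $P_1(n),\dots,P_k(n)$ for some $n$. Must every set with $d^*>0$ contain a configuration $\{x,x+P_1(n),\dots,x+P_k(n)\}$ with all $P_i(n)\ne0$?
\end{question}

\subsection{Recognizing intersective polynomials}
Condition (i) can be tested one prime at a time. In positive characteristic, (i$'$) involves uncountably many subgroups.

\begin{question}
Is there an algorithm that decides whether a given polynomial over $\F[t]$ satisfies (i$'$)?
\end{question}

\end{document}
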